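\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.3cm,2.3cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\textsc{Parking on the infinite binary tree without enumeration}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cars arrive in i.i.d.\ numbers on the vertices of the infinite binary tree and
drive towards the root until they find a free spot. Aldous, Contat, Curien and
H\'enard located the phase transition of this model by enumerating fully parked
trees with the kernel method. We give a short proof of their criterion which uses
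only the recursion at the root, monotone convergence and one-variable calculus.
Both implications come from the same identity, a variant of one known for the
Derrida--Retaux model. The proof needs no assumption on the generating function of
the arrivals and also applies to $d$-ary trees.
\end{abstract}

\section{Introduction}

Parking was introduced on the line by Konheim \& Weiss \cite{KW} and on rooted
trees by Lackner \& Panholzer \cite{LP}. On critical Galton--Watson trees, its phase
transition is governed by first and second moments \cite{GP,CH}. On supercritical
trees the existence of a transition was shown in \cite{GP,BBJ}, but its location
depends on the whole law of the arrivals. It was found for the binary tree by
Aldous, Contat, Curien \& H\'enard \cite{ACCH}, and then for geometric
Galton--Watson trees by Chen \& Contat \cite{CC}. Both works go through the
enumeration of fully parked trees. The aim of this note is to prove the main
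theorem of \cite{ACCH} directly.

\paragraph{The model and the threshold.}
Let $\B=\bigcup_{n\geq0}\{0,1\}^n$ be the binary tree, in which the root is
$\varnothing$ and the children of $u$ are $u0$ and $u1$. Every vertex has room for
one car. A number $A_u$ of cars arrive at $u$, and each takes the first free spot on
the path from $u$ to $\varnothing$, or leaves the tree if there is none. The $A_u$
are i.i.d.\ with law $\mu=(\mu_k:k\geq0)$, and as in \cite{ACCH} we assume
$\mu_0+\mu_1<1$. We write $G(t)=\sum_k\mu_kt^k$. For $t\geq0$, the values $G(t)$,
$G'(t)$, $G''(t)$ are the sums in $[0,\infty]$ of the corresponding series.

Let $X$ be the number of cars that visit the root. The process is called
\begin{itemize}
\item \textbf{subcritical} if $\E[X]<\infty$ and all clusters of occupied vertices
are a.s.\ finite,
\item \textbf{supercritical} if $X=\infty$ a.s., in which case every vertex is a.s.\
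occupied.
\end{itemize}
We do not assume that these two cases are exhaustive, since this will come out of
the proof.

\begin{theorem}[Location of the phase transition, {\cite[Theorem 1]{ACCH}}]
\label{thm:phase}
Assume that
\[
t_c=\min\big\{t\geq0:\ 2(G(t)-tG'(t))^2=t^2G(t)G''(t)<\infty\big\}
\ \text{ exists and lies in }(0,\infty). \tag{$\star$}
\]
Then the parking process is subcritical if and only if
\begin{equation}\label{eq:threshold}
(t_c-2)G(t_c)\geq t_c(t_c-1)G'(t_c).
\end{equation}
\end{theorem}

It turns out to be easier not to single out $t_c$. Whenever $G'(t)<\infty$, set
\[
\Theta(t)=(t-2)G(t)-t(t-1)G'(t).
\]
Any statement about the sign of $\Theta(t)$ includes the condition $G'(t)<\infty$.

\begin{theorem}[Criterion without $(\star)$]\label{thm:general}
If $\Theta(t)\geq0$ for some $t>1$, then the process is subcritical, and
$\E[2^X]<\infty$. Otherwise it is supercritical.
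\end{theorem}

Theorem~\ref{thm:phase} follows because, under $(\star)$, the point $t_c$ is the best
choice of $t$. Theorem~\ref{thm:general} also covers the ``dense'' laws, for which
$(\star)$ fails. For those laws, \cite{ACCH} outlines a method but proves no
general statement.

\paragraph{The critical regime.}
Write $p_\circ=\P(X=0)$ and $p_\bullet=\P(X=1)$. The proof also yields the critical
values found in \cite[Theorem 2]{ACCH}.

\begin{theorem}[Critical computations]\label{thm:critical}
In the subcritical regime $\Theta$ has a smallest zero $s$ in $(1,\infty)$, and
\[
p_\circ=\frac{s^2}{4(s-1)G(s)},\qquad
p_\bullet=\sqrt{\frac{p_\circ}{\mu_0}}-p_\circ .
\]
If $(\star)$ holds and \eqref{eq:threshold} is an equality, then $s=t_c$.
\end{theorem}

\paragraph{The method and its origin.}
The proof in \cite{ACCH} cuts the final configuration into fully parked trees. It
solves a Tutte equation for their bivariate generating function by the kernel method
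\cite{BMJ}, determines the radius of convergence of the solution, and builds from
it a stationary law for the flux. None of these steps is needed here.

Instead we test the recursion for the flux against a function which takes the same
value at $-1$ and at $0$, so that the positive part in the recursion disappears
(Lemma~\ref{lem:identity}). If $\Theta(t)\geq0$, the resulting identity propagates a
sign from one generation to the next and bounds the flux. Conversely, if the flux is
finite, a comparison of its consecutive tail probabilities produces a point at which
the identity reduces to $\Theta=0$.

The test function and the propagation of its sign are not ours. Collet, Eckmann,
Glaser \& Martin \cite{CEGM} used them, with $t=2$, to find the critical manifold of
what is now called the Derrida--Retaux model \cite{DR}. Our closest source is the
account of their argument in \cite[Sections 2.1 and 3]{CDHLS}, which contains
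Lemma~\ref{lem:identity} in the case without arrivals. The resemblance between the
two models is noted in \cite{BBJ,ACCH,CC}. What we add is that the argument
survives arrivals at every generation if $t$ is left free, together with the
converse in Section~\ref{sec:converse}. The ratio argument used there is in the
spirit of the classical bounds on positive superharmonic functions of a random
walk. No result from the literature is used in the proofs.

\section{Background}

As in \cite{ACCH}, parking on $\B$ is defined as the limit of parking on its first
generations. Let $Z_n(u)$ be the number of cars leaving $u$ when we keep only the
arrivals in the lowest $n$ generations of the subtree rooted at $u$. The cars
visiting $u$ are those that arrive there and those that leave its children. One of
them stays, if there are any. Hence
\begin{equation}\label{eq:recn}
Z_0(u)=0,\qquad Z_{n+1}(u)=\big(A_u+Z_n(u0)+Z_n(u1)-1\big)_+ .
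\end{equation}
By induction $Z_n(u)$ is non-decreasing in $n$. Its limit
$Z(u)\in\{0,1,\dots,\infty\}$ is the \emph{flux} at $u$. The number of cars visiting
$u$ is $X(u)=A_u+Z(u0)+Z(u1)$, and $u$ is occupied when $X(u)\geq1$. We omit $u$ from
the notation when $u=\varnothing$. Letting $n\to\infty$ in \eqref{eq:recn} gives
\begin{equation}\label{eq:rec}
Z=(X-1)_+,\qquad X=A+Z(0)+Z(1),
\end{equation}
where $A$, $Z(0)$, $Z(1)$ are independent and $Z(0)$, $Z(1)$ have the law of $Z$.
For $t>1$ we put $f(t)=\E[t^Z]\in[1,\infty]$, with $t^\infty=\infty$.

\section{One identity, used twice}

\subsection{The identity}

For $t>1$ and integers $k\geq-1$, let
\[
\varphi_t(k)=\big((t-1)k-1\big)\,t^k .
\]
Since $\varphi_t(k+1)-\varphi_t(k)=(t-1)^2(k+1)\,t^k$, the function $\varphi_t$ is
non-decreasing and
\[
\varphi_t(-1)=\varphi_t(0)=-1.
\]

\begin{lemma}\label{lem:identity}
Let $t>1$ with $G'(t)<\infty$, and let $Y$ be a non-negative integer random variable
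with $\E[Yt^Y]<\infty$. Set $\widehat Y=(A+Y_1+Y_2-1)_+$, where $Y_1,Y_2$ are copies of
$Y$ and $A,Y_1,Y_2$ are independent. Then $\E[\widehat Yt^{\widehat Y}]<\infty$ and
\begin{equation}\label{eq:identity}
t\,\E[\varphi_t(\widehat Y)]
=2G(t)\,\E[t^Y]\,\E[\varphi_t(Y)]-\Theta(t)\,\E[t^Y]^2 .
\end{equation}
\end{lemma}

\begin{proof}
Because $\varphi_t(-1)=\varphi_t(0)$, we have
$\varphi_t(\widehat Y)=\varphi_t(A+Y_1+Y_2-1)$. Therefore
\[
t\,\varphi_t(\widehat Y)=t^{A+Y_1+Y_2}
\Big(\big[(t-1)Y_1-1\big]+\big[(t-1)Y_2-1\big]-\big[(t-2)-(t-1)A\big]\Big).
\]
By independence every term on the right is integrable, and hence so is
$\widehat Yt^{\widehat Y}$. Take expectations and note that
$\E\big[((t-2)-(t-1)A)\,t^A\big]=\Theta(t)$.
\end{proof}

\subsection{The condition is sufficient}

\begin{proposition}\label{prop:sufficient}
If $t>1$ and $\Theta(t)\geq0$, then $2G(t)f(t)\leq t$.
\end{proposition}

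\begin{proof}
Let $a_n=\E[\varphi_t(Z_n)]$. By \eqref{eq:recn}, Lemma~\ref{lem:identity} applies
successively to $Z_0,Z_1,\dots$. Since $Z_n\leq Z_{n+1}$ and $\varphi_t$ is
non-decreasing, we obtain
\[
t\,a_n\ \leq\ t\,a_{n+1}\ \leq\ 2G(t)\,\E[t^{Z_n}]\,a_n .
\]
As $a_0=-1$, the second inequality shows by induction that $a_n<0$ for all $n$.
Dividing the two outer terms by $a_n$ then gives $2G(t)\,\E[t^{Z_n}]\leq t$. We
conclude by monotone convergence.
\end{proof}

\subsection{The condition is necessary}\label{sec:converse}

\begin{proposition}\label{prop:necessary}
If $\P(Z<\infty)>0$, then there is a smallest $s>1$ such that $2G(s)f(s)\leq s$. It
satisfies $2G(s)f(s)=s$ and $\Theta(s)=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:rec} we have $\P(Z<\infty)=\P(Z<\infty)^2$, so $Z$ is a.s.\ finite. Let
$h_j=\P(A+Z(1)=j)$ and $H(y)=\sum_{j\geq0}h_jy^j$. Then $H(1)=1$, and $H=Gf$ on
$(1,\infty)$.

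\smallskip
\emph{Step 1: there is $\rho\in[1,\infty)$ with $2H(\rho)\leq\rho$.}
Let $T_k=\P(Z\geq k)$. If $A\geq2$ and $Z(0)\geq k$ then $Z\geq k+1$, so that
$T_{k+1}\geq\P(A\geq2)\,T_k$. Thus all the $T_k$ are positive, and
\[
\rho=\liminf_{k\to\infty}\frac{T_k}{T_{k+1}}\in[1,\infty).
\]
Fix $L\geq1$ and take $k\geq2L$. The two events $\{X>k,\ A+Z(0)\leq L\}$ and
$\{X>k,\ A+Z(1)\leq L\}$ are contained in $\{Z\geq k\}$. They are disjoint, since on
their intersection $X\leq2L\leq k$. Hence
\[
1\ \geq\ 2\sum_{j=0}^{L}h_j\,\frac{T_{k+1-j}}{T_k}.
\]
Let $k\to\infty$ along a subsequence on which $T_k/T_{k+1}\to\rho$. For $j=0$, the
quotient in the sum tends to $\rho^{-1}$. For $j\geq1$, it is the product of the
$j-1$ ratios $T_i/T_{i+1}$ with $k+1-j\leq i<k$, so its lower limit is at least
$\rho^{j-1}$. We get $1\geq2\sum_{j\leq L}h_j\rho^{j-1}$, and it remains to let
$L\to\infty$.

\smallskip
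\emph{Step 2: the first crossing.}
The function $2H(y)-y$ is continuous on $[1,\rho]$, positive at $1$ and non-positive
at $\rho$. Let $s\in(1,\rho]$ be its first zero. For $1\leq y<s$ we have
$(H(s)-H(y))/(s-y)<1/2$. Letting $y\uparrow s$ gives $\sum_jjh_js^{j-1}\leq1/2$ by
monotone convergence. In particular $G'(s)$ and $\E[Zs^Z]$ are finite. We may
therefore apply Lemma~\ref{lem:identity} with $t=s$ and $Y=Z$, in which case
$\widehat Y$ has the law of $Z$ by \eqref{eq:rec}. This gives
\[
\Theta(s)f(s)^2=\big(2H(s)-s\big)\,\E[\varphi_s(Z)]=0 . \qedhere
\]
\end{proof}

\section{Probabilistic consequences}

\subsection{Theorem~\ref{thm:general}: the two regimes}

If there is no $t>1$ with $\Theta(t)\geq0$, then $Z=\infty$ a.s.\ by
Proposition~\ref{prop:necessary}. So $X=\infty$ a.s., and the same holds for every
$X(u)$.

If there is such a $t$, then $2G(t)f(t)\leq t$ by Proposition~\ref{prop:sufficient}.
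This forces $t\geq2$, so that $\E[2^X]\leq\E[t^X]=G(t)f(t)^2<\infty$.

It remains to see that the occupied clusters are then finite. Let $I_u$ be the event
that an infinite path of occupied vertices starts at $u$ and moves away from the
root, and let $m=\E[t^Z\mathbf 1_{I_\varnothing}]\leq f(t)<\infty$. On
$I_\varnothing$ we have $Z+1=A+Z(0)+Z(1)$, and $I_0$ or $I_1$ occurs. By
inclusion--exclusion and the independence of the two subtrees,
\[
t\,m\ \leq\ G(t)\big(2f(t)\,m-m^2\big)\ \leq\ t\,m-G(t)\,m^2 .
\]
Thus $m=0$, and $\P(I_u)=\P(I_\varnothing)=0$ for every $u$. An infinite cluster would
contain such a path by K\H{o}nig's lemma, so a.s.\ there is none. \qed

\subsection{Theorem~\ref{thm:phase}: the best choice of $t$}\label{sec:tc}

Assume $(\star)$. By Theorem~\ref{thm:general}, it suffices to show that
$\Theta(t_c)\geq0$ if and only if $\Theta(t)\geq0$ for some $t>1$. Put
\[
B=G-tG',\qquad N=t^2GG''-2B^2,\qquad\text{so that}\quad \Theta=(t-1)B-G .
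\]
Since $\mu_0+\mu_1<1$, we have $G''>0$ for $t>0$. In particular $B'=-tG''<0$, so the
set $J=\{t>0:G'(t)<\infty,\ B(t)>0\}$ is an interval. On $J$ the function $B$ is
positive and decreasing, so $N$ is strictly increasing.

We claim that $t_c\in J$. As $t_c>0$ is the first zero of $N$ and
$N(0)=-2\mu_0^2$, we have $B(0)=\mu_0>0$ and $N\leq0$ on $[0,t_c]$. At a zero of $B$
in $(0,t_c]$ we would have $N>0$. Hence $B>0$ on $[0,t_c]$, which proves the claim.

Now consider the function $\kappa=(1+G/B)/t$, which is continuous on $J$. We have
\[
\Theta=tB\,(1-\kappa)\quad\text{on }J,\qquad
\kappa'=\frac{N}{t^2B^2}\quad\text{in the interior of }J .
\]
Therefore $t_c$ is the unique minimizer of $\kappa$ on $J$.

If $t>1$ and $\Theta(t)\geq0$, then $(t-1)B(t)\geq G(t)>0$. So $t\in J$ and
$\kappa(t_c)\leq\kappa(t)\leq1$, that is, $\Theta(t_c)\geq0$. Conversely, if
$\Theta(t_c)\geq0$, then $(t_c-1)B(t_c)\geq G(t_c)>0$. Thus $t_c>1$ and we can take
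$t=t_c$. \qed

\subsection{Theorem~\ref{thm:critical}: the probability of an empty root}

Let $s$ be given by Proposition~\ref{prop:necessary}. By its minimality and
Proposition~\ref{prop:sufficient}, we have $\Theta<0$ on $(1,s)$, so $s$ is the
smallest zero of $\Theta$ in $(1,\infty)$. Taking expectations in
$s^{Z+1}=s^X+(s-1)\mathbf 1_{X=0}$ gives
\[
sf(s)=G(s)f(s)^2+(s-1)\,p_\circ ,
\]
and substituting $f(s)=s/(2G(s))$ yields the value of $p_\circ$. The value of
$p_\bullet$ follows from $p_\circ=\mu_0\,\P(Z=0)^2=\mu_0(p_\circ+p_\bullet)^2$.
Finally, if $(\star)$ holds and $\Theta(t_c)=0$, then in the notation of
Section~\ref{sec:tc} we have $s\in J$ and $\kappa(s)=1=\kappa(t_c)$. Hence $s=t_c$.
\qed

\subsection{Examples}

For the following laws with mean $\alpha$, Theorem~\ref{thm:general} recovers the
thresholds $\alpha_c$ of \cite{ACCH} by maximizing a rational function over $t>1$.
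\begin{itemize}
\item \textit{Arrivals in $\{0,2\}$.} Here $\Theta(t)\geq0$ reads
$\frac{\alpha}{2-\alpha}\leq\frac{t-2}{t^3}$. The best choice is $t=3$, and
$\alpha_c=1/14$.
\item \textit{Poisson arrivals.} The condition is $\alpha\leq\frac{t-2}{t(t-1)}$. The
best choice is $t=2+\sqrt2$, and $\alpha_c=3-2\sqrt2$.
\item \textit{Geometric arrivals.} The condition is $\alpha\leq\frac{t-2}{2(t-1)^2}$.
The best choice is $t=3$, and $\alpha_c=1/8$.
\end{itemize}

\section{Extensions and comments}

\subsection{The $d$-ary tree}

The case of the $d$-ary tree, $d\geq2$, is raised in \cite{BBJ,ACCH}.
Theorem~\ref{thm:general} holds there with $\Theta$ replaced by
\[
\Theta_d(t)=(t-d)G(t)-t(t-1)G'(t).
\]
Indeed, with the same $\varphi_t$ and $d$ copies of $Y$, identity
\eqref{eq:identity} becomes
\[
t\,\E[\varphi_t(\widehat Y)]
=d\,G(t)\,\E[t^Y]^{d-1}\,\E[\varphi_t(Y)]-\Theta_d(t)\,\E[t^Y]^d .
\]
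Propositions~\ref{prop:sufficient} and~\ref{prop:necessary} follow as before, with
$d\,Gf^{d-1}$ in place of $2Gf$. In Step~1 one takes for $(h_j)$ the law of $X-Z(1)$
and uses the $d$ disjoint events $\{X>k,\ X-Z(i)\leq L\}$, where $i$ ranges over the
children of the root. For the clusters, $m>0$ would give
$tm\leq G\cdot(f^d-(f-m)^d)<d\,Gf^{d-1}m\leq tm$. For instance, the threshold for
Poisson arrivals is
\[
\alpha_c=\max_{t>1}\frac{t-d}{t(t-1)}=\big(\sqrt d-\sqrt{d-1}\big)^2 .
\]

\subsection{Relation with the enumeration}

The relation $2G(s)f(s)=s$ is the kernel equation of \cite[Section 4.1]{ACCH}, taken
at vertex weight $p_\circ$. There it is solved in formal power series, for all
weights at once. Here Step~1 provides a real solution for the one weight that
matters, and this is why no singularity analysis is required. On the other hand,
our argument does not give the generating function of fully parked trees, which
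remains the tool for studying the sizes of the critical clusters.

\begin{thebibliography}{99}

\bibitem{ACCH}
{\sc D.~Aldous, A.~Contat, N.~Curien, and O.~H\'enard}, {\em Parking on the infinite
binary tree}, Probab. Theory Related Fields (2023), doi:10.1007/s00440-023-01189-6.
We refer to the version arXiv:2205.15932.

\bibitem{BBJ}
{\sc R.~Bahl, P.~Barnet, and M.~Junge}, {\em Parking on supercritical Galton--Watson
trees}, arXiv:1912.13062.

\bibitem{BMJ}
{\sc M.~Bousquet-M\'elou and A.~Jehanne}, {\em Polynomial equations with one catalytic
variable, algebraic series and map enumeration}, J. Combin. Theory Ser. B, 96
(2006), pp.~623--672.

\bibitem{CC}
{\sc L.~Chen and A.~Contat}, {\em Parking on supercritical geometric
Bienaym\'e--Galton--Watson trees}, arXiv:2402.05612.

\bibitem{CDHLS}
{\sc X.~Chen, B.~Derrida, Y.~Hu, M.~Lifshits, and Z.~Shi}, {\em A max-type recursive
model: some properties and open questions}, arXiv:1705.04787.

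\bibitem{CEGM}
{\sc P.~Collet, J.-P. Eckmann, V.~Glaser, and A.~Martin}, {\em Study of the iterations
of a mapping associated to a spin glass model}, Comm. Math. Phys., 94 (1984),
pp.~353--370.

\bibitem{CH}
{\sc N.~Curien and O.~H\'enard}, {\em The phase transition for parking on
Galton--Watson trees}, Discrete Analysis (2022).

\bibitem{DR}
{\sc B.~Derrida and M.~Retaux}, {\em The depinning transition in presence of disorder:
a toy model}, J. Stat. Phys., 156 (2014), pp.~268--290.

\bibitem{GP}
{\sc C.~Goldschmidt and M.~Przykucki}, {\em Parking on a random tree}, Combin. Probab.
Comput., 28 (2019), pp.~23--45.

\bibitem{KW}
{\sc A.~G. Konheim and B.~Weiss}, {\em An occupancy discipline and applications}, SIAM
J. Appl. Math., 14 (1966), pp.~1266--1274.

\bibitem{LP}
{\sc M.-L. Lackner and A.~Panholzer}, {\em Parking functions for mappings}, J. Combin.
Theory Ser. A, 142 (2016), pp.~1--28.

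\end{thebibliography}
\end{document}
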